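\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\SO{{\rm SO}}
\newcommand\SU{{\rm SU}}
\newcommand\SL{{\rm SL}}
\def\gend#1{\langle#1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Spherical space forms and elements of order three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification of the finite groups with
a free isometric action on a round sphere, in Allcock's sharpened form
and including its uniqueness statement. The main step is a count,
modulo~$3$, of paths of length two in a graph whose vertices are the
subgroups of order~$3$.
\end{abstract}

\maketitle

\noindent
The fundamental groups of spherical space forms are the finite groups
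that act freely and isometrically on round spheres. Call a nonzero
representation \emph{free} if no nonidentity element has $1$ as an
eigenvalue. This property survives complexification and restriction of
scalars, so the groups in question are those with a free unitary
representation. Their classification goes back to Zassenhaus
\cite{Zassenhaus}, with complete accounts in the books of Passman
\cite{Passman} and Wolf \cite{Wolf}. Allcock \cite{Allcock} simplified
the proof and recast the answer as six structures, of which each group
has exactly one, uniquely up to conjugation.

Our goal is a simpler proof of this result, stated below as theorems
\ref{thm-groups} and~\ref{thm-uniqueness}. The traditional obstacle is
Zassenhaus's theorem that $\SL_2(5)$ is the only nontrivial perfect
example. Allcock proves it by induction, classifying the maximal
subgroups and then eliminating large Sylow $2$-subgroups. We need no
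induction on the classification, no maximal subgroups and no separate
perfect case. Nor do we use character theory, presentations or Schur
multipliers. Instead we show directly that the elements of order~$3$
generate $1$, $\Z/3$, $\SL_2(3)$ or $\SL_2(5)$. This takes one
calculation in linear algebra and one count, both in
section~\ref{sec-three}. With this normal subgroup known, the six
structures can be read off. Allcock's enumeration by numerical
invariants \cite[\S5]{Allcock} is deduced from the two theorems, and we
do not repeat it.

Beyond elementary group theory and linear algebra, we rely on the
following textbook results. All groups are finite, a Hall subgroup is
one whose order and index are coprime, and a normal $p$-complement is a
normal subgroup of order prime to $p$ and of $p$-power index.
\begin{itemize}
\item
A group has a normal $p$-complement if a Sylow $p$-subgroup is central
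in its normalizer (Burnside), or if $N(P)/C(P)$ is a $p$-group for
every $p$-subgroup $P$ (Frobenius). See
\cite[Thms.\ 5.13 and 5.26]{Isaacs}.
\item
An abelian normal Hall subgroup has a complement, unique up to
conjugacy (Schur--Zassenhaus). See \cite[Thm.~3.5]{Isaacs}.
\item
A finite subgroup of $\SO(3)$ is cyclic, dihedral, or the rotation
group $A_4$, $S_4$ or $A_5$ of a Platonic solid. See
\cite[\S2.6]{Wolf}.
\end{itemize}

Group theorists know our groups as Frobenius complements, and the
closest earlier work is in that literature. The short proofs of
Zassenhaus's theorem singled out in \cite{GH} are the papers of
Meierfrankenfeld \cite{Meierfrankenfeld} and Mazurov \cite{Mazurov03},
of eight and seven pages. The later account \cite{Aitken} invokes work
of Suzuki for the nonsolvable case. The idea of studying free actions
through the quadratic equation satisfied by elements of order~$3$ is
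due to Zhurtov, Mazurov and Churkin \cite{Zhurtov,MC01,MC02}, and
Mazurov has used such elements to reprove Zassenhaus's theorem
\cite{Mazurov03,Mazurov08}. In particular, the statement of
theorem~\ref{thm-three} is known, even under weaker finiteness
assumptions \cite{MC02}, and so is the two-generator case of
lemma~\ref{lem-planes}. Analyzing a class of elements of order~$3$
through the subgroups generated by pairs is older still
\cite{AH,Stellmacher}. What is offered as new is the short proof of
theorem~\ref{thm-three}, by the three-generator case of that lemma and
a count modulo~$3$, together with the direct passage from there to the
six structures. This claim comes with the reservation that I have not
been able to consult the full texts of
\cite{Meierfrankenfeld,Mazurov03,Mazurov08,MC01,MC02,Zhurtov}.

Following \cite{Allcock}, we write $X:Y$ for a semidirect product with
normal subgroup $X$ and a chosen complement $Y$, and $X\cdot2$ for a
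nonsplit extension containing $X$ with index~$2$. The commutator
subgroup of $X$ is~$X'$. We often use that $X'$ centralizes every
cyclic normal subgroup of $X$, because cyclic groups have abelian
automorphism groups.

\section{The groups}
\label{sec-groups}

\noindent
The natural representation of any finite subgroup of $\SU(2)$ is free.
Examples are the cyclic groups, the quaternionic groups
$Q_8,Q_{16},\dots$, and the preimages $2A_4\cong\SL_2(3)$ and
$2A_5\cong\SL_2(5)$ of $A_4,A_5\leq\SO(3)$. The group $2A_5$ is
perfect, and $2A_4$ is the unique semidirect product $Q_8:\Z/3$ with
nontrivial action. Recall that $\Aut Q_8\cong\Aut A_4\cong S_4$ and
$\Aut A_5\cong S_5$. Cyclic and quaternionic $2$-groups other than
$Q_8$ have no automorphisms of odd order${}>1$.

Here is the classification, in the form given by Allcock
\cite[Thms.\ 1.1 and 1.2]{Allcock}.

\begin{theorem}[Classification]
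\label{thm-groups}
A finite group $G$ admits a free isometric action on some sphere if and
only if it has one of the structures below. In each of them, $A$ and
$B$ are cyclic of odd coprime orders, and $A$ is centralized by every
prime-order element of $B$ but by no nontrivial Sylow subgroup of~$B$.
\begin{enumerate}
\item[(I)]
$A:(B\times T)$, with $T$ a cyclic $2$-group whose involution, if it
has one, centralizes~$A$.
\item[(II)]
$A:(B\times T)$, with $T$ quaternionic.
\item[(III)]
$(Q_8\times A):(\Theta\times B)$, with $|A||B|$ prime to~$3$. Here
$\Theta$ is a cyclic $3$-group acting nontrivially on $Q_8$, and its
subgroup of order~$3$ centralizes~$A$.
\item[(IV)]
$\bigl((Q_8\times A):(\Theta\times B)\bigr)\cdot2$, generated by the
displayed subgroup of type {\rm III} and a subgroup $\Phi\cong\Z/4$.
The generators of $\Phi$ induce an outer automorphism of $Q_8$, invert
$\Theta$ and centralize~$B$.
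\item[(V)]
$2A_5\times(A:B)$, with $|A||B|$ prime to~$15$.
\item[(VI)]
$\bigl(2A_5\times(A:B)\bigr)\cdot2$, generated by the displayed
subgroup of type {\rm V} and a subgroup $\Phi\cong\Z/4$. The generators
of $\Phi$ induce an outer automorphism of $2A_5$ and centralize~$B$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Uniqueness]
\label{thm-uniqueness}
\leavevmode
\begin{enumerate}
\item
No group has structures of two different types.
\item
Given two structures of the same type on $G$, a single element of $G$
conjugates the named subgroups of the first ($A$, $B$, and those of
$T$, $Q_8$, $\Theta$, $\Phi$, $2A_5$ that occur) to their counterparts
in the second. The subgroups $A$, $Q_8$ and $2A_5$, being normal, are
the same in both.
\end{enumerate}
\end{theorem}

\begin{remark}[A common form]
\label{rem-common}
For the six types in turn, let $S$ be $T$, $T$, $Q_8\Theta$,
$Q_8\Theta\Phi$, $2A_5$ or $(2A_5)\Phi$. Then
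\begin{equation}
\label{eq-common}
G=A:(B\times S),\qquad\hbox{with $|A|$, $|B|$, $|S|$ pairwise coprime.}
\end{equation}
Indeed, $A$, $Q_8$ and $2A_5$ are normal Hall subgroups of $G$ or of
its displayed subgroup of index~$2$, so they are normal in $G$, and the
involution of $\Phi$ lies in $Q_8$ or $2A_5$. Thus $S$ is a subgroup of
the right order. It commutes with $B$ by hypothesis, together with the
fact that $|B|$ is prime to $|\Aut Q_8|$ in types III and~IV.
\end{remark}

We dispose of the two easy assertions now. The construction of free
representations is the one in \cite{Allcock}.

\begin{proof}[Proof of ``if'' in theorem~\ref{thm-groups}]
Let $B_1$ and $S_1$ be generated by the prime-order elements of $B$ and
$S$. In types IV and VI these elements lie in the displayed subgroup of
index~$2$, because the extension does not split. So $|S_1|\leq2$ in
types I and II, and $S_1=2A_5$ in types V and~VI. In types III and IV
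we have $S_1\cong2A_4$ if $|\Theta|=3$. Otherwise the subgroup of
order~$3$ in $\Theta$ is central in $Q_8\Theta$, and $S_1\cong\Z/6$. In
every case $S_1$ embeds in $\SU(2)$ and centralizes $A$; for type II
use $S_1\leq T'$.

Hence $G_1=A\times B_1\times S_1$ is a normal subgroup of $G$. By
\eqref{eq-common} and Sylow's theorem it contains all elements of prime
order, and each of these lies in one of its three factors. Let $S_1$
act on $\C^2$ through $\SU(2)$, and let the cyclic group $A\times B_1$
act faithfully by scalars. Freeness need only be checked on elements of
prime order, so this representation of $G_1$ is free. The induced
representation of $G$ restricts on $G_1$ to a sum of conjugates of it,
and is therefore free too.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-uniqueness}(1)]
Types I and II have a normal $2$-complement. The others do not, since
in them some element of odd order normalizes a $Q_8$ without
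centralizing it. Only types V and VI are nonsolvable. Within each of
the three resulting pairs, the Sylow $2$-subgroups differ.
\end{proof}

\section{Preparation}
\label{sec-preparation}

\noindent
From now on $G$ is a finite group with a free unitary
representation~$V$, and we identify elements of $G$ with operators
on~$V$. The material in this section is classical, and we include
proofs because they are short. The normalization of $A$ in
lemma~\ref{lem-splitting} is Allcock's.

\begin{lemma}[Abelian subgroups]
\label{lem-abelian}
The only possible involution in $G$ is $-1$. Every abelian subgroup $X$
is cyclic, and every element of prime order that normalizes $X$
centralizes it.
\end{lemma}

\begin{proof}
An involution has no eigenvalue but $-1$. Let $e$ be a common
eigenvector of $X$. By freeness its eigenvalue homomorphism $X\to\C^*$
is injective, so $X$ is cyclic. If $g$ has prime order $p$ and acts
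nontrivially on $X$, then $e,ge,\dots,g^{p-1}e$ are eigenvectors for
$p$ different homomorphisms $X\to\C^*$. Their sum is then a nonzero
vector fixed by $g$, which is impossible.
\end{proof}

In particular, distinct cyclic subgroups of the same order never
commute.

\begin{lemma}[Sylow subgroups]
\label{lem-Sylow}
Every $p$-subgroup $P$ of $G$ is cyclic, or else $p=2$ and $P$ is
quaternionic.
\end{lemma}

\begin{proof}
A maximal abelian normal subgroup $X$ of $P$ is cyclic and is its own
centralizer in $P$. Suppose $X\neq P$, and take any $y\in P-X$ with
$y^p\in X$. Then $X_0=C_X(y)$ is a proper nontrivial subgroup of $X$.
Since $\gend{X_0,y}$ is abelian, hence cyclic, $y^p$ generates $X_0$.
Choose $x\in X$ with $x^p=y^{-p}$. As $y$ acts trivially on the group
$\gend{x}/X_0$ of order $p$, the commutator $c=[y,x]$ lies in $X_0$ and
so commutes with $x$ and~$y$. Hence $c^p=[y,x^p]=1$ and
$(xy)^p=c^{p(p-1)/2}$. But $(xy)^p$ generates $X_0$, just as $y^p$
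does. This forces $p=2$ and $X_0=\{\pm1\}$.

So every such $y$ has square $-1$ and fails to centralize the unique
subgroup $\gend{x}$ of order~$4$ in $X$. It follows that $C_P(x)=X$, so
$X$ has index~$2$. Since all elements of $P-X$ have square $-1$, they
invert $X$, and $P$ is quaternionic.
\end{proof}

We will use the following observation three times.
\begin{itemize}
\item[$(*)$]
An automorphism of a cyclic $p$-group, of order prime to $p$, is
trivial if it is trivial on some nontrivial subgroup or quotient.
\end{itemize}
Indeed, it is then a power map with exponent $\equiv1$ mod~$p$, and
such maps have $p$-power order.

\begin{lemma}[Splitting]
\label{lem-splitting}
Let $N$ be a normal Hall subgroup of $G$ of odd order. Then
$G=A:(B\times S)$, where $AB=N$, the groups $A$ and $B$ are cyclic of
coprime orders, and no nontrivial Sylow subgroup of $B$
centralizes~$A$. These conditions determine the triple $(A,B,S)$ up to
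conjugacy.
\end{lemma}

\begin{proof}
The Sylow subgroups of $N$ are cyclic. A cyclic $p$-group has no
automorphism of prime order${}>p$, so Burnside's theorem applies to the
smallest prime dividing $|N|$. Repeating this shows that $N$ is
solvable. Its Fitting subgroup is cyclic and contains its own
centralizer, hence contains $N'$. So $N'$ is cyclic. If a Sylow
subgroup $P$ of $N$ does not lie in $N'$, then $N_N(P)$ acts trivially
on $P/(P\cap N')\neq1$, hence on $P$ by~$(*)$, and Burnside's theorem
gives $P\cap N'=1$. Thus $N'$ is a product of normal Sylow subgroups
of~$N$.

Let $A$ be the product of all the normal Sylow subgroups of $N$. It is
a cyclic normal Hall subgroup of $G$, so it has a complement $H$ in
$G$. The normal Hall subgroup $B=H\cap N\cong N/A$ of $H$ is abelian,
hence cyclic, and has a complement $S$ in $H$. A Sylow subgroup
$P\neq1$ of $B$ cannot centralize $A$, or it would be normal in $N$.
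But $[P,S]\leq G'$ does centralize $A$. So $P/[P,S]\neq1$, and $S$
centralizes $P$ by~$(*)$. Therefore $H=B\times S$.

In any decomposition as in the statement, the Sylow subgroups of $A$
are normal in $N$. The nontrivial ones of $B$ are not, since they do
not centralize $A$. So $A$ is the group just used. Its complement
$B\times S$ is unique up to conjugacy, and determines its two factors
because their orders are coprime.
\end{proof}

\section{The elements of order three}
\label{sec-three}

\noindent
In this section we identify the subgroup generated by the elements of
order~$3$. Such an element $x$ lacks the eigenvalue $1$, so
$x^2+x+1=0$. Equivalently, the operator
\[
\hat x=(2x+1)/\sqrt{-3}
\]
satisfies $\hat x^2=1$. It has the same invariant subspaces as~$x$.

\begin{lemma}[Two or three generators]
\label{lem-planes}
Let $x,y,z\in G$ have order~$3$, and suppose that either
\begin{enumerate}
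\item[(a)]
$H=\gend{x,y}$ and $\gend{x}\neq\gend{y}$, or
\item[(b)]
$H=\gend{x,y,z}$ and $\gend{x,y}\cong\gend{x,z}\cong2A_4$.
\end{enumerate}
Then $H\cong2A_4$ or $2A_5$.
\end{lemma}

\begin{proof}
We first find an $H$-invariant subspace $W\neq0$ of
dimension${}\leq2$. Let $v,w$ be operators with $v^2=w^2=1$, and let
$e$ be an eigenvector of $vw$, with eigenvalue $\lambda$. Then
$we=\lambda ve$ and $w(ve)=\lambda^{-1}e$, so $v$ and $w$ preserve
$W=\C e+\C ve$. In case (a), take $v=\hat x$ and $w=\hat y$.

In case (b), we may replace $y$ by its inverse if necessary so that
$xy$ lies in the subgroup $Q_8$ of $\gend{x,y}$. As $x$ and $y$ do not
commute, $xy\neq\pm1$, so $(xy)^2=-1$. Therefore
\[
0=xy+y^{-1}x^{-1}=xy+(1+y)(1+x),
\]
which says that $\hat x\hat y+\hat y\hat x=\frac23$. Likewise we may
assume $\hat x\hat z+\hat z\hat x=\frac23$. It follows that
\[
v=(3\hat y-\hat x)/\sqrt8
\qquad\hbox{and}\qquad
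w=(3\hat z-\hat x)/\sqrt8
\]
have square~$1$ and anticommute with $\hat x$. So $vw$ commutes with
$\hat x$, and we may take $e$ to be an eigenvector of both. Then $ve$
is also an eigenvector of $\hat x$. Thus $W$ is invariant under
$\hat x$, $v$ and $w$, hence under~$H$.

By freeness $H$ acts faithfully on $W$. None of the given generators is
central in $H$, since distinct subgroups of order~$3$ do not commute.
So $\dim W=2$, and each generator has both primitive cube roots of
unity as eigenvalues on $W$. This embeds $H$ in $\SU(2)$. Its image in
$\SO(3)$ is generated by elements of order~$3$ and has more than one
subgroup of that order, so it is $A_4$ or $A_5$. Having even order, $H$
contains $-1$ and is the full preimage.
\end{proof}

Define a graph whose vertices are the subgroups of order~$3$ in $G$,
two being adjacent when they generate a copy of $2A_4$. By
lemma~\ref{lem-planes}(a), distinct nonadjacent vertices generate a
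copy of $2A_5$. Call a subgroup isomorphic to $2A_4$ a \emph{tetrad}.
It contains four vertices, any two of which generate it. So each edge
lies in exactly one tetrad.

The graph is easy to see inside a subgroup $2A_5$. Taking supports of
$3$-cycles in $A_5$ identifies its vertices with the ten triples from
$\{1,\dots,5\}$. Two triples are adjacent when they share two digits,
and the tetrads correspond to the five sets of four digits. Within this
subgroup, each vertex lies in two tetrads and has six neighbors.

\begin{lemma}[Neighbors]
\label{lem-neighbors}
\leavevmode
\begin{enumerate}
\item
Two distinct nonadjacent vertices have exactly four common neighbors,
all lying in the subgroup that the two generate.
\item
A vertex outside a tetrad $L$ has $0$ or $2$ neighbors in~$L$.
\item
A vertex outside a subgroup $H\cong2A_5$ has $0$ or $3$ neighbors
in~$H$.
\end{enumerate}
\end{lemma}

\begin{proof}
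(1) The two vertices generate a copy of $2A_5$, and by
lemma~\ref{lem-planes}(b) adjoining a common neighbor cannot enlarge
it. Label them $123$ and $145$. Their common neighbors are $124$,
$125$, $134$ and $135$.

(2) If the vertex has a neighbor in $L$, then it and $L$ generate a
copy of $2A_5$, again by lemma~\ref{lem-planes}(b). Label $L$ by $1234$
and the vertex by $125$. Its neighbors in $L$ are $123$ and $124$.

(3) Suppose the vertex has a neighbor $X$ in $H$. By (1), its other
neighbors in $H$ are adjacent to $X$, so they lie in the two tetrads of
$H$ through~$X$. By (2), there is exactly one of them in each.
\end{proof}

\begin{theorem}[Elements of order~$3$]
\label{thm-three}
The subgroup $E$ generated by the elements of order~$3$ in $G$ is
isomorphic to $1$, $\Z/3$, $2A_4$ or $2A_5$.
\end{theorem}

\begin{proof}
We may suppose there are at least two vertices. If all vertices are
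adjacent, then there is a tetrad, and by lemma~\ref{lem-neighbors}(2)
it contains every vertex. Otherwise $G$ has a subgroup $H\cong2A_5$,
and we claim that $H$ contains every vertex.

Suppose $Z$ is a vertex outside $H$, and let $k$ be the number of
tetrads through $Z$. If $X$ is adjacent to $Z$, then they have $k+1$
common neighbors: two in the tetrad $\gend{X,Z}$, and by
lemma~\ref{lem-neighbors}(2) one in each other tetrad through~$Z$.

Now count the paths $(Z,Y,X)$ of length two that end at a vertex $X$
of~$H$. Every vertex $Y$ has $0$, $3$ or $6$ neighbors in $H$, so the
number of paths is divisible by~$3$. On the other hand, each of the ten
vertices $X$ is the end of $k+1$ paths if it is adjacent to $Z$, and of
$4$ paths if not. Since $Z$ has $0$ or $3$ neighbors in $H$, the number
of paths is
\[
10\cdot4\qquad\hbox{or}\qquad 7\cdot4+3(k+1).
\]
Neither is divisible by~$3$.
\end{proof}

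\section{The six structures}
\label{sec-structures}

\noindent
We now complete the proofs of theorems \ref{thm-groups}
and~\ref{thm-uniqueness}. The centralizer of the normal subgroup $E$
provides a subgroup $N$ to which lemma~\ref{lem-splitting} applies.

\begin{lemma}[A normal Hall subgroup]
\label{lem-Hall}
$G$ has a normal Hall subgroup $N$ of odd order, such that $G/N$ either
is a $2$-group or has a subgroup of index${}\leq2$ isomorphic to $2A_5$
or $Q_8:\Theta$. Here $\Theta$ is a cyclic $3$-group acting
nontrivially on~$Q_8$.
\end{lemma}

\begin{proof}
By lemma~\ref{lem-Sylow}, no prime${}>3$ divides the order of the
automorphism group of a $2$-subgroup of $G$. So by Frobenius's theorem,
every subgroup of order prime to~$3$ has a normal $2$-complement. Write
$C=C_G(E)$, which is normal in~$G$.

First suppose $|E|\leq3$, so that $C$ has index${}\leq2$. Let $\Theta$
be a Sylow $3$-subgroup of $C$. If $\Theta\neq1$ then $E$ is its
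subgroup of order~$3$, so $N_C(\Theta)$ centralizes $\Theta$ by~$(*)$.
Burnside's theorem gives $C=L:\Theta$ with $|L|$ prime to~$3$. The
normal $2$-complement $M$ of $L$ is a normal Hall subgroup of $G$, and
$L/M$ is a cyclic or quaternionic $2$-group. If $\Theta$ acts trivially
on $L/M$, then $M\Theta$ is a normal $2$-complement in $C$, hence in
$G$, and we take $N=M\Theta$. Otherwise $L/M\cong Q_8$ and we take
$N=M$.

By theorem~\ref{thm-three}, the remaining case is $E\cong2A_n$ with
$n=4$ or~$5$. Consider the map $G\to\Aut(E/\{\pm1\})\cong S_n$. An
element of its kernel conjugates each $x$ of order~$3$ to $\pm x$,
hence to $x$, since $-x$ has order~$6$. So the kernel is $C$, and $EC$
has index${}\leq2$ in $G$. Now $E$ has noncentral cyclic subgroups of
orders $3$ and~$4$, and of order $5$ if $n=5$. Since distinct cyclic
subgroups of equal order do not commute, $C$ has no elements of these
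orders. Therefore $C$ has a normal $2$-complement $N$, and
$C=\{\pm1\}\times N$ with $|N|$ prime to $|E|$. So $EC=E\times N$, and
$N$ is as required.
\end{proof}

\begin{proof}[Proof of ``only if'' in theorem~\ref{thm-groups}]
Lemmas \ref{lem-Hall} and~\ref{lem-splitting} give $G=A:(B\times S)$
with $S\cong G/N$ and $|A|$, $|B|$, $|S|$ pairwise coprime. All
elements of prime order centralize $A$, by lemma~\ref{lem-abelian}. If
$S$ is a $2$-group, then $G$ has type I or II by lemma~\ref{lem-Sylow}.
Otherwise $S$ has a subgroup $S_0=Q_8:\Theta$ or $2A_5$ of
index${}\leq2$. Then $S_0'=Q_8$ or $2A_5$ centralizes $A$, so
$A:(B\times S_0)$ has type III or~V.

It remains to treat the case $S\neq S_0$. The extension does not split,
because the only involution lies in $S_0$. A Sylow $2$-subgroup of $S$
is a copy of $Q_{16}$, meeting $S_0$ in a copy $Q$ of $Q_8$. Write
these as $\gend{a,b}$ and $\gend{a^2,b}$, where $a$ has order~$8$. The
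subgroups $\Z/4$ of $\gend{a,b}$ not in $Q$ are $\gend{ab}$ and
$\gend{a^3b}$, which are conjugate under~$a$. Each induces a
transposition on the three subgroups $\Z/4$ of $Q$. By Sylow's theorem,
\begin{equation}
\label{eq-Phi}
\hbox{the subgroups $\Z/4$ of $S$ not in $S_0$ form one $S$-conjugacy class.}
\end{equation}

If $S_0=2A_5$, take $\Phi=\gend{ab}$. It acts on $S_0$ by an outer
automorphism, because $N_{S_0}(Q)\cong2A_4$ induces no transposition on
the three subgroups. So $G$ has type~VI.

If $S_0=Q_8:\Theta$, then by the Frattini argument $N_S(\Theta)$
contains $N_{S_0}(\Theta)=\{\pm1\}\times\Theta$ with index~$2$. Take
$\Phi$ to be a Sylow $2$-subgroup of $N_S(\Theta)$. It has order~$4$,
so is cyclic, and it does not lie in $S_0$. On the three subgroups
$\Z/4$ of $Q_8$, it induces a transposition while $\Theta$ induces a
$3$-cycle. So its generators act on $Q_8$ by an outer automorphism, and
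on $\Theta$ by an automorphism of order~$2$, which must be inversion.
So $G$ has type~IV.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-uniqueness}(2)]
We saw in section~\ref{sec-groups} that $G$ has a free representation,
so the preceding arguments apply to it. Put both structures in the form
\eqref{eq-common}. In each, the normal Hall subgroup $AB$ consists of
the elements of order prime to $2$, $6$ or $30$, depending only on the
type. By lemma~\ref{lem-splitting} we may conjugate so that the
structures share $A$, $B$ and~$S$. This settles types I, II and~V, and
we remain free to conjugate by elements of~$S$.

In type VI, both subgroups $2A_5$ equal $S'$, and \eqref{eq-Phi}
matches the subgroups $\Phi$. In types III and IV, Sylow's theorem in
$S$ matches the subgroups $\Theta$. The subgroups $Q_8$ agree, each
being the unique Sylow $2$-subgroup of the normal closure $Q_8\Theta$
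of $\Theta$ in $S$. Finally, in type IV both subgroups $\Phi$ are Sylow
$2$-subgroups of $N_S(\Theta)$, so they are conjugate by an element
that preserves $A$, $B$, $Q_8$ and~$\Theta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aitken}
W. Aitken, Report on freely representable groups, arXiv:2102.00559
(2021).

\bibitem{Allcock}
D. Allcock, Spherical space forms revisited,
{\it Trans. Amer. Math. Soc.} {\bf 370} (2018), 5561--5582;
arXiv:1509.00906.

\bibitem{AH}
M. Aschbacher and M. Hall, Jr., Groups generated by a class of elements
of order~$3$, {\it J. Algebra} {\bf 24} (1973), 591--612.

\bibitem{GH}
T. Grundh\"ofer and C. Hering, Finite nearfields classified, again,
{\it J. Group Theory} {\bf 20} (2017), doi:10.1515/jgth-2017-0004.

\bibitem{Isaacs}
I. M. Isaacs, {\it Finite Group Theory}, Graduate Studies in
Mathematics 92, Amer. Math. Soc., 2008.

\bibitem{Mazurov03}
V. D. Mazurov, A new proof of Zassenhaus theorem on finite groups of
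fixed-point-free automorphisms, {\it J. Algebra} {\bf 263} (2003),
1--7.

\bibitem{Mazurov08}
V. D. Mazurov, A generalization of a theorem of Zassenhaus (Russian),
{\it Vladikavkaz. Mat. Zh.} {\bf 10} (2008), no.~1, 40--52.

\bibitem{MC01}
V. D. Mazurov and V. A. Churkin, On a group that acts freely on an
abelian group, {\it Siberian Math. J.} {\bf 42} (2001), 748--750.

\bibitem{MC02}
V. D. Mazurov and V. A. Churkin, On a free action of a group on an
abelian group, {\it Siberian Math. J.} {\bf 43} (2002), 480--486.

\bibitem{Meierfrankenfeld}
U. Meierfrankenfeld, Perfect Frobenius complements,
{\it Arch. Math. (Basel)} {\bf 79} (2002), 19--26.

\bibitem{Passman}
D. Passman, {\it Permutation Groups}, Benjamin, 1968.

\bibitem{Stellmacher}
B. Stellmacher, Einfache Gruppen, die von einer Konjugiertenklasse von
Elementen der Ordnung drei erzeugt werden, {\it J. Algebra} {\bf 30}
(1974), 320--354.

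\bibitem{Wolf}
J. A. Wolf, {\it Spaces of Constant Curvature}, 6th ed., AMS Chelsea,
2011.

\bibitem{Zassenhaus}
H. Zassenhaus, \"Uber endliche Fastk\"orper,
{\it Abh. Math. Sem. Univ. Hamburg} {\bf 11} (1935), 187--220.

\bibitem{Zhurtov}
A. Kh. Zhurtov, On regular automorphisms of order~$3$ and Frobenius
pairs (Russian), {\it Sibirsk. Mat. Zh.} {\bf 41} (2000), no.~2,
329--338.

\end{thebibliography}

\end{document}
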